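\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vn}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{A short classification of Carath\'eodory geodesics in two-dimensional Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Markovic proved that, for the five-times punctured sphere and the twice-punctured torus, a Teichm\"uller disk is a holomorphic retract exactly when its quadratic differential has no zero of odd order. We give a short proof from classical facts. The new ingredient is a uniqueness theorem: if a differential on the five-times punctured sphere is regular at a puncture, then forgetting that puncture gives the only holomorphic retraction onto its disk. This replaces the asymptotic analysis of periods in the earlier proofs. An elementary argument with plane lattices replaces the dynamics on strata.
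\end{abstract}

\maketitle

\section{Introduction}

Let $\T_{g,n}$ be the Teichm\"uller space of surfaces of genus $g$ with $n$ punctures, and let $\HH$ be the upper half-plane. A nonzero integrable holomorphic quadratic differential $\phi$ generates a Teichm\"uller disk $\tau^\phi:\HH\to\T_{g,n}$. A {\em retraction} onto this disk is a holomorphic map $F:\T_{g,n}\to\HH$ with $F\circ\tau^\phi=\id_\HH$, and a disk which has one is a {\em holomorphic retract}. The retracts are the disks along which the Carath\'eodory metric equals the Teichm\"uller metric.

By a theorem of Kra \cite{Kr}, $\tau^\phi$ is a retract when all zeros of $\phi$ have even order. Markovic \cite{Mar} found the first disks which are not retracts. Gekhtman and Markovic then conjectured the converse of Kra's theorem and proved it in complex dimension two. Our purpose is to give a simpler proof of their result.

\begin{Theorem}[{\bf Main Result}; \cite{GM}]\label{Main}
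Let $\tau^\phi$ be a Teichm\"uller disk in $\T_{0,5}$ or $\T_{1,2}$. Then $\tau^\phi$ is a holomorphic retract if and only if every zero of $\phi$ has even order.
\end{Theorem}

\subsection{Earlier proofs}
The difficulty is to rule out a retraction when $\phi$ is a differential on the sphere with five poles and a simple zero. The proof in \cite{GM} rests on three substantial results. Theorems of Minsky--Weiss \cite{MW} and Smillie--Weiss \cite{SW} on the horocycle flow reduce the problem to Jenkins--Strebel differentials. Gekhtman's theorem on the translation flow \cite{Ge} yields a retraction which is linear on the polydisk of cylinder deformations. Finally, Markovic's expansion of Schwarz--Christoffel integrals \cite[Sections 8, 9]{Mar} shows that such a function cannot be smooth where a cylinder of an L-shaped pillowcase collapses.

Lin and Su \cite{LS} built on this case and this computation to treat $\T_{0,6}$. Apisa, Aygun, Novikov and Zimmer \cite{AANZ} recently proved the conjecture for all $\T_{0,n}$ and, apart from one possible family of exceptions, for $\T_{1,n}$. They keep the linear criterion of \cite{GM}, use theorems of Eskin--Mirzakhani--Mohammadi, Wright, and Apisa--Wright on orbit closures, and study log periods on the multi-scale compactification. The proof below covers only dimension two, but it uses none of the results mentioned so far.

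\subsection{Uniqueness of retractions}
A differential on the five-times punctured sphere with no zero is regular at one puncture and has poles at the other four. We call its Teichm\"uller disk a {\em pillowcase disk}. Forgetting the regular puncture gives a retraction $\T_{0,5}\to\T_{0,4}\cong\HH$ onto it. Our main observation is the following.

\begin{Theorem}\label{Unique}
The forgetful map is the only retraction onto a pillowcase disk in $\T_{0,5}$.
\end{Theorem}

To prove it, we average the Schwarz lemma over a circle of neighboring disks and use that $1/w$ is not square-integrable near $0$. The same divergence makes the $L^1$ norm on quadratic differentials fail to be smooth, which Royden \cite{Ro} and Earle--Kra \cite{EK} exploited to determine the isometries of Teichm\"uller space. For uniqueness of retractions in other domains, see \cite{KZ}.

\subsection{Outline}
A differential with a simple zero can be built by gluing a triangle into a slit in a pillowcase (Section \ref{MAIN}). Deforming the two pieces separately gives a map $\E:\HH^2\to\T_{0,5}$ whose diagonal is the Teichm\"uller disk. When the triangle collapses, $\E$ converges to a pillowcase disk (Section \ref{SLIT}). If the diagonal is a retract, then after shearing and passing to a limit we may assume that the retraction $G$ is linear on the bidisk (Section \ref{LIN}). A multiple of $G$ is then a retraction onto the pillowcase disk. By Theorem \ref{Unique}, proved in Section \ref{UNIQ}, $G$ forgets a puncture. This is impossible, because its derivative on the diagonal has five poles.

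The plan of linearizing a retraction on a bidisk and then collapsing one piece comes from \cite{Mar} and \cite{GM}. We depart from it in two ways. We draw the contradiction from Theorem \ref{Unique}, and we do not require both pieces to be cylinders, so that the only dynamics left is the shearing of a lattice.

\section{Teichm\"uller disks and retractions}\label{BASIC}
This section fixes notation and settles the easy direction for $\T:=\T_{0,5}$. The background can be found in \cite{Ah} and \cite{Hu}.

\subsection{The cotangent space}
Placing the punctures at $0,1,\infty,x_1,x_2$ defines a holomorphic covering map from $\T$ onto the space $\M$ of such pairs $(x_1,x_2)$. Mapping classes, which we allow to permute the punctures, act on $\T$ by biholomorphisms. The deformation $X_\mu$ of $X\in\T$ by a Beltrami coefficient $\mu$ depends holomorphically on $\mu$. The derivative of a holomorphic function $G$ at $X$ is the integrable holomorphic quadratic differential $dG_X$ such that
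$$\frac{d}{d\zeta}\Big|_{\zeta=0}G(X_{\zeta\mu})=\int_X\mu\,dG_X$$
for all $\mu$. Explicitly,
\begin{equation}\label{Var}
dx_j=-\frac1\pi\,\frac{x_j(x_j-1)}{u(u-1)(u-x_j)}\,du^2 .
\end{equation}
If $G$ factors through the map $\T\to\T_{0,4}$ which forgets a puncture, then $dG_X$ has no pole at that puncture.

\subsection{Teichm\"uller disks}
For $\lambda\in\HH$, put $A_\lambda(x+iy)=x+\lambda y$. If $\phi$ is a differential on $X$, the surface $\tau^\phi(\lambda)$ is obtained by applying $A_\lambda$ to its flat charts. Equivalently,
$$\tau^\phi(\lambda)=X_{\zeta|\phi|/\phi},\qquad \zeta=\frac{i-\lambda}{i+\lambda}\in\D,$$
where $\D$ is the unit disk. Applying an element of $\GL_2^+(\R)$ to $\phi$ reparametrizes $\tau^\phi$ by an automorphism of $\HH$, and changing the marking composes it with a mapping class. Neither operation affects the existence of a retraction.

\begin{Lemma}\label{Schwarz}
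Every holomorphic $G:\T\to\D$ satisfies $\int_X|dG_X|\le1$. If $F$ is a retraction onto $\tau^\phi$ and $X=\tau^\phi(i)$, then $dF_X$ is a nonzero multiple of $\phi$.
\end{Lemma}

{\em Proof:} Write $q=dG_X$. If $q\ne0$, the Schwarz lemma for $\zeta\mapsto G(X_{\zeta|q|/q})$ gives the inequality. For $G=(i-F)/(i+F)$ we also have $\int_Xq\,|\phi|/\phi=1$. So the meromorphic function $q/\phi$ is nonnegative, and hence is a positive constant. \qed

\subsection{Pillowcases}\label{PILLOW}
For a lattice $\Lambda\subset\CC$, the {\em pillowcase} $P_\Lambda$ is the quotient of $\CC/\Lambda$ by $w\mapsto-w$. It is a sphere, on which $dw^2$ has four simple poles and no zeros. Every such differential on the sphere arises in this way, as one sees from the double cover branched over the poles.

A quadratic differential on the sphere has degree $-4$. With five punctures, there are therefore two cases. Either $\phi$ has five simple poles and one simple zero, or it is a pillowcase with an extra puncture at a regular point. In the second case, let $\Pi:\T\to\T_{0,4}$ forget that puncture. Then $\Pi\circ\tau^\phi$ is the biholomorphism $\lambda\mapsto P_{A_\lambda\Lambda}$. If we use it to identify $\T_{0,4}$ with $\HH$, then $\Pi$ is a retraction onto $\tau^\phi$.

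\section{Slit pillowcases and their bidisks}\label{SLIT}
In this section, we construct a family of bidisks in $\T$ and take two limits of them.

\subsection{The construction}
Let $I=[-\frac12,\frac12]$. Call a lattice $\Lambda$ {\em admissible} if $I$ embeds in $\CC/\Lambda$, that is, if $\Lambda\cap(0,1]=\emptyset$. The maps $A_\lambda$ preserve admissibility. For such a lattice, the image of $I$ in $P_\Lambda$ is a segment from a pole to a regular point. Slit $P_\Lambda$ along this segment. The boundary of the slit surface is the lower bank of $I$, with its ends identified.

For $\sigma\in\HH$, let $\Delta_\sigma$ be the triangle with base $I$ and apex $\sigma-\frac12$. Glue its base to the slit, and fold each of its other two sides at the midpoint. The result is a sphere $S(\Lambda,\sigma)$ on which $dw^2$ has a simple zero and five simple poles (Figure \ref{Fig}). We puncture it at the poles.

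The folded triangle is the quotient of the strip $0\le\Im w\le\Im\sigma$ by the group generated by $w\mapsto w+1$ and $w\mapsto\sigma-w$. The strip and the group do not change when an integer is added to $\sigma$, so
\begin{equation}\label{Period}
S(\Lambda,\sigma+t)=S(\Lambda,\sigma)\qquad(t\in\Z).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\draw (-1,0)--(-1,1.2)--(1,0)--(1.6,-1.6)--(-1.5,-1.9)--cycle;
\draw[dashed] (-1,0)--(1,0);
\foreach \x/\y in {-1/0,-1/1.2,1/0,1.6/-1.6,-1.5/-1.9}{\fill (\x,\y) circle (1.8pt);}
\foreach \x/\y in {-1/0.6,0/0.6,1.3/-0.8,0.05/-1.75,-1.25/-0.95}{\node at (\x,\y) {$\times$};}
\node at (-0.5,0.35) {$\Delta_\sigma$};
\node at (0,-0.25) {$I$};
\draw[->] (2.3,-0.6)--(3.7,-0.6);
\node at (3,-0.3) {$\sigma\to0$};
\begin{scope}[shift={(6,0)}]
\draw (-1,0)--(1,0)--(1.6,-1.6)--(-1.5,-1.9)--cycle;
\foreach \x/\y in {-1/0,1/0,1.6/-1.6,-1.5/-1.9}{\draw[fill=white] (\x,\y) circle (2pt);}
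\foreach \x/\y in {0/0,1.3/-0.8,0.05/-1.75,-1.25/-0.95}{\node at (\x,\y) {$\times$};}
\end{scope}
\end{tikzpicture}
\caption{Each solid side is folded at its midpoint, which becomes a pole. On the left, the corners form the zero of $S(\Lambda,\sigma)$. On the right, they form a regular point of $P_\Lambda$, which is the fifth puncture.}
\label{Fig}
\end{figure}

Choose a marking of $S(\Lambda,i)$. Transport it to $S(A_\lambda\Lambda,\sigma)$ by the map which is $A_\lambda$ on the slit pillowcase and $A_\sigma$ on the triangle, and call the resulting point $\E_\Lambda(\lambda,\sigma)\in\T$. The Beltrami coefficients on the two pieces are $\frac{i-\lambda}{i+\lambda}$ and $\frac{i-\sigma}{i+\sigma}$, so
$$\E_\Lambda:\HH^2\to\T$$
is holomorphic. Its diagonal $\lambda\mapsto\E_\Lambda(\lambda,\lambda)$ is the Teichm\"uller disk of $S(\Lambda,i)$. A different marking changes $\E_\Lambda$ by a mapping class.

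\subsection{Shearing the lattice}

\begin{Lemma}\label{Shear}
Let $\Lambda$ be admissible. There are an admissible lattice $\Lambda'$, integers $t_n$ with $|t_n|\to\infty$, and mapping classes $\alpha_n$ such that
$$\alpha_n\circ\E_\Lambda(\lambda+t_n,\sigma+t_n)\to\E_{\Lambda'}(\lambda,\sigma)\qquad\text{for all }(\lambda,\sigma)\in\HH^2.$$
\end{Lemma}

{\em Proof:} We first choose the $t_n$, together with primitive vectors $e_n\in\Lambda$, so that $A_{i+t_n}e_n$ tends to a real number $\ell>1$. If $\Lambda\cap\R\neq\{0\}$, let $e_n$ be its positive generator and let $t_n=n$. Otherwise $\Im\Lambda$ is dense in $\R$, so there are primitive vectors $e_n=x_n+iy_n$ with $0<y_n\to0$. Since $\Lambda$ is discrete, $|x_n|\to\infty$. Put $t_n=\lfloor(2-x_n)/y_n\rfloor$. Then $|t_n|\to\infty$ and $A_{i+t_n}e_n=x_n+t_ny_n+iy_n\to2$.

The lattices $\Lambda_n=A_{i+t_n}\Lambda$ have equal covolume, so the vectors $A_{i+t_n}e_n$ can be completed to a bounded sequence of bases. Along a subsequence, these converge to a basis of a lattice $\Lambda'$ in which $\ell$ is primitive. Thus $\Lambda'\cap\R=\ell\Z$, and $\Lambda'$ is admissible.

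Write $\Lambda_n=L_n\Lambda'$ with $L_n$ real linear and $L_n\to\id$. Choose an even bump function $\chi$, equal to $1$ near $I$ and supported in a neighborhood of $I$ which embeds in $\CC/\Lambda'$. On that neighborhood, replace $L_n$ by $\chi\id+(1-\chi)L_n$. For large $n$, this gives odd diffeomorphisms $\CC/\Lambda'\to\CC/\Lambda_n$ which are the identity near $I$ and whose derivatives tend uniformly to the identity. Conjugate them by $A_\lambda$, pass to the slit pillowcases, and extend by the identity on $\Delta_\sigma$. We obtain maps $S(A_\lambda\Lambda',\sigma)\to S(A_\lambda\Lambda_n,\sigma)$ with dilatation tending to $1$. If we mark $S(\Lambda_n,i)$ using the map for $\lambda=\sigma=i$, then all of them respect the markings. Hence $\E_{\Lambda_n}\to\E_{\Lambda'}$ pointwise.

Finally, \eqref{Period} and the identity $A_{\lambda+t}=A_\lambda A_{i+t}$ show that $\E_{\Lambda_n}(\lambda,\sigma)$ and $\E_\Lambda(\lambda+t_n,\sigma+t_n)$ differ only in the marking chosen on $S(\Lambda_n,i)$. Let $\alpha_n$ be this change of marking. \qed

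\subsection{Collapsing the triangle}
We use the compactness theorem for quasiconformal maps: the $K$-quasiconformal embeddings of a domain in $\widehat\CC$ into $\widehat\CC$ which fix three given points of the domain form a compact family under locally uniform convergence \cite[Chapter II, \S5]{LV}.

\begin{Lemma}\label{Collapse}
Let $\Lambda$ be admissible. Then $\tau(\lambda)=\lim_{\vn\to0^+}\E_\Lambda(\lambda,i\vn)$ exists for every $\lambda\in\HH$, and $\tau$ is a pillowcase disk.
\end{Lemma}

{\em Proof:} Fix $\lambda$. Write $P=P_{A_\lambda\Lambda}$ and $S_\vn=S(A_\lambda\Lambda,i\vn)$. Let $p\in P$ be the image of $\pm\frac12$, and let $p_\vn\in S_\vn$ be the pole on the vertical side of $\Delta_{i\vn}$. Let $R$ be the triangle with base $I$ and apex $-i\delta$, where $\delta>0$ is fixed so small that $R\cup(-R)$ embeds in $\CC/A_\lambda\Lambda$. Define
$$h_\vn:P\setminus\{p\}\to S_\vn\setminus\{p_\vn\}$$
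to be the identity outside $R$. In $R$, stretch each vertical segment linearly upward, keeping its lower end fixed, until it reaches the hypotenuse of $\Delta_{i\vn}$. This sends $I$ affinely to the hypotenuse, so it respects the folding. Thus $h_\vn$ is an embedding which takes the four poles of $P$ to poles. On each compact subset of $P\setminus\{p\}$, its dilatation is $1+O(\vn)$.

Identify $P$ and $S_\vn$ with $\widehat\CC$ by placing the three poles off the slit at $0,1,\infty$. By compactness, every sequence $\vn\to0$ has a subsequence along which $h_\vn$ converges locally uniformly to a conformal embedding of $\widehat\CC\setminus\{p\}$ fixing $0,1,\infty$. The only such embedding is the identity, so $h_\vn\to\id$. Hence the fourth pole of $S_\vn$ tends to that of $P$. Also, the image of $h_\vn$ eventually contains any given compact subset of $\widehat\CC\setminus\{p\}$, so $p_\vn\to p$.

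We have shown that $S_\vn$ converges in $\M$ to $P$ with fifth puncture $p$. By path lifting, $\tau(\lambda)$ exists in $\T$. Each $\E_\Lambda(\cdot,i\vn)$ is nonexpanding from the Poincar\'e metric to the Teichm\"uller metric, so $\tau$ is continuous. It has the same projection to $\M$ as the disk generated by $P_\Lambda$ with fifth puncture at $\frac12$. By uniqueness of lifts, it is that disk, suitably marked. \qed

\section{Linearizing a retraction}\label{LIN}
The aim of this section is the following counterpart of the analytic criterion in \cite{Mar} and \cite{GM}.

\begin{Proposition}\label{Linear}
Suppose the diagonal of $\E_\Lambda$ is a holomorphic retract. Then there are an admissible lattice $\Lambda'$, a holomorphic map $G:\T\to\HH$, and a number $a\ge0$ such that
\begin{equation}\label{Lin}
G\circ\E_{\Lambda'}(\lambda,\sigma)=a\lambda+(1-a)\sigma .
\end{equation}
\end{Proposition}

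We need Herglotz's formula \cite[Chapter 7]{ABR}. A nonnegative harmonic function on $\HH$ has the form
$$u(\lambda)=a\Im\lambda+\int_\R\frac{\Im\lambda}{|x-\lambda|^2}\,dm(x),$$
where $a=\lim_{y\to\infty}u(iy)/y$ and $m$ is a positive measure. If $u$ extends continuously by zero to $\R$, then $m=0$.

\begin{Lemma}\label{Flow}
Let $f,g:\HH^2\to\HH$ be holomorphic, with $f(\lambda,\lambda)=\lambda$. Suppose that
$$f(\lambda+t_n,\sigma+t_n)-t_n\to g(\lambda,\sigma)$$
pointwise, where $t_n\in\R$ and $|t_n|\to\infty$. Then $g(\lambda,\sigma)=a\lambda+(1-a)\sigma$ for some $a\ge0$.
\end{Lemma}

{\em Proof:} For $y>0$, the self-maps $f_y(\sigma)=f(iy,y\sigma)/y$ of $\HH$ fix $i$, so their first two derivatives are uniformly bounded near $i$. Fix $s\in\R$. As $y\to\infty$,
$$f(iy,iy\pm s)=yf_y(i\pm s/y)=iy\pm sf_y'(i)+O(1/y).$$
Herglotz's formula therefore takes the form
\begin{equation}\label{Herg}
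\Im f(\lambda,\lambda\pm s)=\Im\lambda+\int_\R\frac{\Im\lambda}{|x-\lambda|^2}\,dm_\pm(x).
\end{equation}
When we add the two equations at $\lambda=iy$, the terms $\pm sf_y'(i)$ cancel, and we find that $\int\frac{y^2}{x^2+y^2}\,d(m_++m_-)$ stays bounded. So $m_+$ is finite. Replacing $\lambda$ by $\lambda+t_n$ in \eqref{Herg} and using dominated convergence gives $\Im g(\lambda,\lambda+s)=\Im\lambda$.

Thus $g(\lambda,\lambda+s)-\lambda$ is real, and hence independent of $\lambda$. So $\partial_\lambda g+\partial_\sigma g=1$ whenever $\sigma-\lambda$ is real, and then everywhere by the identity theorem. It follows that
$$g(\lambda,\sigma)=\sigma+k(\lambda-\sigma)$$
for an entire function $k$ which is real on $\R$ and vanishes at $0$. Letting $\sigma\to0$ shows that $\Im k\ge0$ on $\HH$. By Herglotz's formula, $\Im k(\lambda)=a\Im\lambda$ with $a\ge0$, so $k(\lambda)=a\lambda$. \qed

\medskip
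{\em Remark:} Gekhtman \cite{Ge} proves convergence to a linear function in any number of variables, along a set of times of density one. The last paragraph of the proof is a form of the rigidity of translation-invariant maps in \cite{Mar} and \cite{Ge}. The use of Herglotz's formula with a boundary expansion is in the spirit of Burns and Krantz \cite{BK}.

\medskip
{\em Proof of Proposition \ref{Linear}:} Let $F$ be a retraction onto the diagonal, and take $\Lambda'$, $t_n$, $\alpha_n$ from Lemma \ref{Shear}. Put $f=F\circ\E_\Lambda$ and $G_n=F\circ\alpha_n^{-1}-t_n$. Then
$$G_n\big(\alpha_n\circ\E_\Lambda(\lambda+t_n,\sigma+t_n)\big)=f(\lambda+t_n,\sigma+t_n)-t_n .$$
Setting $\lambda=\sigma=i$, we see that the $G_n$ take the value $i$ along a convergent sequence in $\T$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic map $G:\T\to\HH$. Along it, the left side tends to $G\circ\E_{\Lambda'}(\lambda,\sigma)$. Now apply Lemma \ref{Flow}. \qed

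\section{The pillowcase with an extra puncture}\label{UNIQ}
In this section, we show that a pillowcase disk has only one retraction. The argument depends only on Section \ref{BASIC}.

\medskip
{\em Proof of Theorem \ref{Unique}:} Let the disk be generated by $P=P_\Lambda$, scaled to have area one, with fifth puncture at $p\notin\frac12\Lambda$. Put $L_\zeta(w)=w+\zeta\bar w$. Let $X(\zeta,v)$ be the pillowcase of $L_\zeta\Lambda$ with fifth puncture at $L_\zeta(p)+v$. The lattice and the puncture move holomorphically, and $(\zeta,v)$ are holomorphic coordinates on $\T$ near $X(0,0)$. The coordinate $\zeta$ is the forgetful map, with $\T_{0,4}$ identified with $\D$. For small $z$, the Teichm\"uller disk $\D\to\T$ generated by $dw^2$ on $X(0,z)$ is given in these coordinates by
\begin{equation}\label{Disks}
\zeta\mapsto(\zeta,\ z+\zeta\bar z).
\end{equation}
Let $G:\T\to\D$ be holomorphic with $G(\zeta,0)=\zeta$. We must show that $G=\zeta$.

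Write each cotangent vector at $X(0,z)$ as a meromorphic function on $P$ times $dw^2$. Its value on the tangent vector of \eqref{Disks} is then the area integral of that function over $P$. The function representing $d\zeta$ has no pole at the fifth puncture, so it is constant, and the constant is $1$. The function $\psi_z$ representing $dv$ is linearly independent of it, and so has a simple pole at $p+z$. By \eqref{Var}, $\psi_z\to\psi_0$ almost everywhere as $z\to0$. The function representing $dG$ is
$$q_z=b(z)+c(z)\psi_z,\qquad\text{where } b(z)=\frac{\partial G}{\partial\zeta}(0,z),\quad c(z)=\frac{\partial G}{\partial v}(0,z).$$
Both $b$ and $c$ are holomorphic. Lemma \ref{Schwarz} and \eqref{Disks} give $b(0)=1$, $c(0)=0$, and
$$\int_P|q_z|\le1,\qquad \int_Pq_z=b(z)+\bar z\,c(z).$$
On the circle $z=re^{i\theta}$, the mean of $b(z)$ is $1$, and the mean of $\bar zc(z)=r^2c(z)/z$ is $r^2c'(0)$. Therefore
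\begin{equation}\label{Key}
\frac1{2\pi}\int_0^{2\pi}\!\!\int_P\frac{|q_z|-\Re q_z}{r^2}\ d\theta\ \le\ -\Re c'(0).
\end{equation}

The integrand in \eqref{Key} is nonnegative. Put $\eta=b'(0)+c'(0)\psi_0$. At almost every point of $P$ we have $q_z=1+z\eta+o(r)$ as $r\to0$, so the integrand tends to $\frac12\big(\Im(e^{i\theta}\eta)\big)^2$. By Fatou's lemma,
$$\frac14\int_P|\eta|^2\le-\Re c'(0)<\infty .$$
But $\psi_0$ has a pole at $p$, where the flat metric is regular, so $\psi_0$ is not square-integrable. Hence $c'(0)=0$.

The right side of \eqref{Key} is thus zero, so the left side vanishes for every small $r$. For almost every small $z$, the meromorphic function $q_z$ is then nonnegative, hence constant. So $c(z)=0$ and $b(z)$ is real, and it follows that $c\equiv0$ and $b\equiv1$. The restriction of $G$ to each disk \eqref{Disks} is now a self-map of $\D$ with derivative $1$ at the origin. By the Schwarz lemma, it is the identity. These disks fill a neighborhood of $X(0,0)$, so $G$ equals the forgetful map there, and hence on all of $\T$. \qed

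\section{The sphere with five punctures and the torus with two}\label{MAIN}

\subsection{Differentials with a simple zero}
It remains to see that the construction of Section \ref{SLIT} accounts for every differential with a zero.

\begin{Proposition}\label{Pentagon}
A differential on the sphere with five simple poles and one simple zero lies in the $\GL_2^+(\R)$ orbit of $S(\Lambda,i)$ for some admissible $\Lambda$.
\end{Proposition}

On the double cover of genus two, this is McMullen's decomposition into a connected sum of tori \cite{Mc}. We give a direct proof, cutting the surface as in the star unfolding of a polyhedron \cite{AO}.

\medskip
{\em Proof:} The flat metric has angle $3\pi$ at the zero and $\pi$ at each pole. Join the zero to each pole by a shortest path. No shortest path passes through a pole, so these are five straight segments. They meet only at the zero, since a crossing would produce a shortest path with a corner at a regular point. Cut the sphere along them. The two banks of each cut meet at angle $\pi$, so we obtain a flat disk with five straight sides. Folding each side at its midpoint recovers the surface.

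The angles of this pentagon sum to $3\pi$, so at least three are less than $\pi$, and two of those are at nonadjacent corners. Number the corners $v_1,\dots,v_5$ cyclically so that these two are $v_1$ and $v_3$. A shortest path in the pentagon from $v_2$ to $v_4$ avoids $v_1$ and $v_3$. Up to the first corner it reaches, it is therefore a straight diagonal from $v_2$ to $v_4$ or $v_5$. This diagonal divides the pentagon into a Euclidean triangle and a flat quadrilateral. After applying an element of $\GL_2^+(\R)$, we may assume that the triangle is $\Delta_i$ and the diagonal is $I$.

Fold all four sides of the quadrilateral. Its corners become one point of angle $2\pi$, so we get a differential on the sphere with four simple poles and no zeros. This is a pillowcase $P_\Lambda$. The folded diagonal is the image of $[0,\frac12]$, and it meets a pole only at $0$. So $\Lambda$ is admissible, and the surface is $S(\Lambda,i)$. \qed

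\subsection{Proof of the main theorem}

\mbox{}

{\em Proof of Theorem \ref{Main}:} Consider $\T_{0,5}$ first. If $\phi$ has no zero of odd order, then $\tau^\phi$ is a pillowcase disk, and it is a retract by Section \ref{PILLOW}.

Otherwise $\phi$ has five poles and a simple zero. Suppose $\tau^\phi$ is a retract. By Proposition \ref{Pentagon}, we may assume it is the diagonal of some $\E_\Lambda$. Take $\Lambda'$, $G$ and $a$ from Proposition \ref{Linear}, and let $\tau$ be the pillowcase disk which Lemma \ref{Collapse} associates to $\Lambda'$. Letting $\sigma=i\vn\to0$ in \eqref{Lin} gives
$$G\circ\tau(\lambda)=a\lambda .$$
Since $G$ takes values in $\HH$, we have $a>0$, and $G/a$ is a retraction onto $\tau$. By Theorem \ref{Unique}, $G/a$ is a forgetful map, so $dG$ has at most four poles at every point of $\T$. On the other hand, setting $\sigma=\lambda$ in \eqref{Lin} shows that $G$ is a retraction onto the disk of $S(\Lambda',i)$. By Lemma \ref{Schwarz}, its derivative at $\E_{\Lambda'}(i,i)$ has five poles. This is a contradiction.

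The passage to $\T_{1,2}$ is the same as in \cite{GM}. A twice-punctured torus can be written as $\CC/\Lambda$ with punctures $\pm p$. Sending it to $P_\Lambda$ with fifth puncture $p$ induces the classical biholomorphism $\T_{1,2}\cong\T_{0,5}$. Pullback by the double cover identifies the quadratic differentials on the two surfaces, and it matches their Teichm\"uller disks. A simple zero on the sphere lies away from the punctures, so it lifts to two simple zeros. If the differential on the sphere has no zeros, its pullback can vanish only over a branch value where it is regular, and there the order is two. So the presence of an odd-order zero is preserved, and the result for $\T_{1,2}$ follows. \qed

\end{document}
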